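\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sb}{\operatorname{Sb}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\title{Weber division values and mixed Tate motives\\ over ray class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

Up to finite index, the elliptic units of a given level generate the units of the ray class field of that level. Units are the mixed Tate motives of weight one, and Goncharov \cite{G3} investigated what becomes of this fact in weight two. For the Gaussian and Eisenstein fields and a prime level $\cP$, he showed that his {\it double elliptic units}, together with $K_3$, miss only the cuspidal cohomology of a Bianchi threefold.

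Our main result concerns {\it all weights}. For these two fields, consider the iterated integrals on the projective line punctured at the values of the Weber function at the $\cP$-torsion points. We prove that, in each weight, they account for a proportion tending to $1$ of the mixed Tate motives over the integers of the ray class field of conductor $\cP$, as the norm of $\cP$ grows. No auxiliary level is used. For the other imaginary quadratic fields of class number one, the upper limit of this proportion is at most $5/6$ in each weight $n\geq 2$.

\vskip 3mm
We also complete the exact picture in weight two. Conjecture 5.13 of \cite{G3} predicts that the double elliptic units on the faces of a Bianchi polyhedron add up to zero. We compute this sum and find that the conjecture fails at all but four primes. At all other primes these sums span $K_3$ of the ray class field. This settles Problem 5.14 of \cite{G3} as well.

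\subsection{Mixed Tate motives and iterated integrals (\cite{DG}, \cite{G2})}

We write $M_\Q$ for $M\otimes\Q$. Let $F$ be a number field. Mixed Tate motives over $F$ are the graded comodules over a graded commutative Hopf algebra $\cA_\bullet(F)$, with $\cA_1(F)=F^*_\Q$. For a subspace $U\subset F^*_\Q$, let $\cA_\bullet(F,U)$ be the largest graded Hopf subalgebra whose weight one part is $U$. Its graded dual is a free associative algebra, on generators dual to
\begin{equation}\label{gen}
U \ \mbox{ in weight } 1, \qquad K_{2m-1}(F)_\Q \ \mbox{ in weight } m\geq 2.
\end{equation}
The choice $U=\cO_F^*\otimes\Q$ gives the Hopf algebra $\cA_\bullet(\cO_F)$ of mixed Tate motives over the ring of integers. Its Lie coalgebra of indecomposables is denoted by ${\mathcal L}_\bullet(\cO_F)$.

Any $s_0,\dots,s_{n+1}\in F$ define a {\it motivic iterated integral}
$$
I(s_0;s_1,\dots,s_n;s_{n+1})\in\cA_n(F),
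$$
the counterpart of the regularized integral $\int_{s_0}^{s_{n+1}}\frac{dt}{t-s_1}\circ\dots\circ\frac{dt}{t-s_n}$. When the $s_i$ run through a finite set $S$, these are the matrix coefficients of the Galois action on the motivic fundamental groupoid of ${\mathbb A}^1-S$.

Kupers, Rudenko and Sierra \cite{KRS} proved that $\cA_\bullet(F)$ is spanned by such elements if all points of $F$ are allowed. The analogy with cyclotomic and elliptic units asks for more: the set $S$ should be finite, and should come from the torsion points which generate $F$.

\subsection{Roots of unity}

For ${\mathbb G}_m-\mu_N$, all mixed Tate motives over $\Z[\mu_N,1/N]$ are obtained when $N=2,3,4,8$ (Deligne \cite{D}), when $N=1$ (Brown \cite{Br}), and when $N$ is a power of $2$ or $3$ (Hirose \cite{H}). At a large prime $p$ this is false. By \cite{G1}, the weight two part has a defect given by modular symbols on $X_1(p)$. Its dimension is about $p^2/24$, while $\dim\cA_2(\Z[\mu_p])$ is about $p^2/4$. So one sixth is lost already in weight two.

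\subsection{Division values of the Weber function}

Let $K\subset\C$ be an imaginary quadratic field of class number one, $\cO$ its ring of integers, $\mu=\cO^*$ and $w=|\mu|$. Fix a curve
$$
E:\quad y^2=4x^3-g_2x-g_3
$$
over $K$ with endomorphism ring $\cO$. Put $\rho=e^{\pi i/3}$. For $K=\Q(i)$ we take $(g_2,g_3)=(4,0)$, and for $K=\Q(\rho)$ we take $(0,4)$. The Weber function $W=x^{w/2}$ identifies $E/\mu$ with ${\mathbb P}^1$.

Let $\cN$ be a non-zero proper ideal of $\cO$. The letter $N$ always stands for the norm of the level. The set
$$
S_\cN:=W\bigl(E[\cN]-0\bigr)
$$
generates the ray class field $K_\cN$ over $K$.

\begin{definition}
$\cW_n(\cN)$ is the subspace of $\cA_n(K_\cN)$ spanned by the elements $I(s_0;s_1,\dots,s_n;s_{n+1})$ with all $s_i\in S_\cN$. We set $\cW^{\rm un}_n(\cN):=\cW_n(\cN)\cap\cA_n(\cO_{K_\cN})$.
\end{definition}

\begin{theorem}\label{A}
Let $K=\Q(i)$ or $\Q(\rho)$, and fix $n\geq 1$. Then, as $N\to\infty$,
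$$
\dim\cA_n(\cO_{K_\cN})-\dim\cW_n^{\rm un}(\cN)=o(N^n).
$$
In particular, for prime ideals $\cP$ one has
$$
\lim_{N\to\infty}\ \frac{\dim\cW^{\rm un}_n(\cP)}{\dim\cA_n(\cO_{K_\cP})}=1.
$$
\end{theorem}

The denominator is asymptotic to $(N/w)^n$. One cannot hope for equality at every level, since in weight two the cusp forms of \cite{G3} are missed (Section 4.2). Nor can the hypothesis on $K$ be dropped:

\begin{proposition}\label{B}
Let $K$ be one of the seven other imaginary quadratic fields of class number one, and let $n\geq 2$. Then the upper limit of the same ratio is at most $5/6$.
\end{proposition}

The map $W$ makes the unipotent fundamental group of ${\mathbb A}^1-S_\cN$ a quotient of that of $E-E[\cN]$. The Galois action on the latter was related to Bianchi threefolds by Malkin \cite{M}, in depth two. Theorem \ref{A} involves all depths.

\vskip 3mm
{\bf Conclusion 1.} {\it For the Gaussian and Eisenstein fields, the torsion points of one large prime level produce almost all mixed Tate motives of any given weight over the integers of the ray class field of that level.}

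\paragraph{The method.}
After averaging over translations of $E$, the iterated coproduct of our integrals is described by one element $C$ of the group ring of $GL_n(\cO)$, independent of the level. One term of $C$ is the identity, and we would like it to dominate the others. In \cite{D} such a domination comes from a $p$-adic valuation. We produce it by an archimedean estimate.

Namely, we let $C$ act on polynomials on $\C^n$ with values in $\ell^2(GL_n(\cO))$. By a theorem of Boschheidgen and Jaikin-Zapirain \cite{BJ}, this does not change the normalized dimension of the kernel. For polynomials we can use the maximum principle. The roots of unity of order $4$ or $6$ allow us to move the maximum to a point which all other terms of $C$ send away from the distinguished boundary.

\subsection{Double elliptic units and Bianchi polyhedra}

Let $K=\Q(i)$ or $\Q(\rho)$. For a non-zero torsion point $a$ of $E$, let $\theta(a)$ be the corresponding elliptic unit, taken modulo torsion and written additively. We put $\theta(0):=0$. For $a_1,a_2,a_3\in E[\cN]$ with zero sum, the double elliptic unit of \cite{G3} is an element $\theta(a_1,a_2,a_3)$ of the Bloch group $B_2(K_\cN)_\Q={\mathcal L}_2(K_\cN)$ with cobracket
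\begin{equation}\label{three}
\theta(a_1)\wedge\theta(a_2)+\theta(a_2)\wedge\theta(a_3)+\theta(a_3)\wedge\theta(a_1).
\end{equation}
The span of these elements is denoted by ${\mathcal C}_2(\cN)$.

The Bianchi tessellation of hyperbolic space consists of ideal octahedra if $K=\Q(i)$, and of ideal tetrahedra if $K=\Q(\rho)$. Let $B$ be one of them, and $\nu=6$ or $4$ the number of its vertices. A vertex is a primitive vector of $\cO^2$ taken modulo $\mu$. An oriented face is a triple $T=(v_1,v_2,v_3)$ with zero sum, in which $v_1,v_2$ form a basis. Given a non-zero $\cO$-linear map $f:\cO^2\to E[\cN]$, put
$$
\theta_f(\partial B):=\sum_{T\subset\partial B}\theta\bigl(f(v_1),f(v_2),f(v_3)\bigr).
$$
In the cobracket the edges cancel in pairs, so this element lies in $K_3(K_\cN)_\Q$. Conjecture 5.13 of \cite{G3} says that it vanishes when $\cN$ is prime.

Identify $E(\C)$ with $\C/\cO$, and let $A$ be the area of this torus. Put $\psi(z):=\exp(2\pi i\im (z)/A)$. Let $A_0$ be the area of the square, respectively the equilateral triangle, of side $1$. Consider the Kronecker double series
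$$
\kappa(z):=\frac{A_0A^2}{\pi^2}\sum_{m\in\cO-0}\frac{\psi(mz)}{|m|^4}.
$$
We denote the Bloch--Wigner dilogarithm by $D$.

\begin{theorem}\label{C}
For one of the two orientations of $\partial B$, and for all $\cN$ and all $f\neq 0$,
$$
D\bigl(\theta_f(\partial B)\bigr)=\sum_{v\ \text{\rm vertex of}\ B}\kappa\bigl(f(v)\bigr).
$$
\end{theorem}

The closest earlier result is due to Levin \cite{Le}, who expressed Kronecker double series at CM points by dilogarithms. Such series also occur as lower depth terms in the shuffle relations of \cite{M}. What Theorem \ref{C} adds is that they are exactly the defect of the polyhedron relations.

\begin{theorem}\label{Dthm}
Let $\cP$ be a prime ideal. If $N\geq\nu$, the elements $\theta_f(\partial B)$ of level $\cP$ span $K_3(K_\cP)_\Q$. If $N<\nu$, they are all zero.
\end{theorem}

So the conjecture holds only for the three Gaussian primes dividing $10$ and the Eisenstein prime dividing $3$.

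\begin{corollary}\label{Ecor}
a) For every prime $\cP$, the map from $H^1_{\rm cusp}(\Gamma_1(\cP),\Q)$ in Problem 5.14 of \cite{G3} is zero.

b) If $N\geq\nu$, there is an exact sequence
$$
0\lra{\mathcal C}_2(\cP)\lra{\mathcal L}_2(\cO_{K_\cP})\lra H^2_{\rm cusp}(\Gamma_1(\cP),\Q)\lra 0.
$$
\end{corollary}

{\bf Conclusion 2.} {\it Away from four small primes, there is no need to adjoin $K_3$ to the double elliptic units. They contain it, and cusp forms are all that they miss.}

\vskip 3mm
{\bf Coda.} In weights above two our result is asymptotic. We do not identify the defect at a given level with the cohomology of modular varieties for $GL_n(\cO)$, and we give no rate in Theorem \ref{A}. We also do not determine the limiting proportion for roots of unity, or for the fields of Proposition \ref{B}.

\section{Symbols of iterated integrals at division values}

In Sections 2--4 the weight $n$ is fixed, and implied constants depend only on $n$ and $K$.

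\subsection{The symbol and an element of the group ring}

For $s\in F^*$, let $\langle s\rangle$ be its class in $F^*_\Q$, and put $\langle 0\rangle:=0$. The {\it symbol} $\Sb:\cA_n(F)\to(F^*_\Q)^{\otimes n}$ is the fully iterated coproduct. The coproduct formula of \cite{G2} gives
\begin{multline}\label{rec}
\Sb I(s_0;s_1,\dots,s_n;s_{n+1})=\\
\sum_{i=1}^n\Sb I(s_0;s_1,\dots,\widehat s_i,\dots,s_n;s_{n+1})\otimes
\bigl(\langle s_i-s_{i+1}\rangle-\langle s_i-s_{i-1}\rangle\bigr).
\end{multline}

Let us unfold this recursion. Start with the ordered set $\{0,1,\dots,n+1\}$. For $r=n,n-1,\dots,1$ in turn, choose a remaining index $i_r\in\{1,\dots,n\}$, choose one of its two remaining neighbours $j_r$, and delete $i_r$. Call such a sequence of choices $\tau$ a {\it removal}. Its sign $\epsilon_\tau$ is $-1$ raised to the number of $r$ with $j_r<i_r$. Then
\begin{equation}\label{unf}
\Sb I(s_0;s_1,\dots,s_n;s_{n+1})=\sum_\tau\epsilon_\tau\,
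\langle s_{i_1}-s_{j_1}\rangle\otimes\dots\otimes\langle s_{i_n}-s_{j_n}\rangle.
\end{equation}

Let ${\mathcal T}$ be the set of removals in which no $j_r$ is $0$. For $\tau\in{\mathcal T}$ define a linear map
$$
\gamma_\tau(z_1,\dots,z_n):=(z_{i_1}-z_{j_1},\dots,z_{i_n}-z_{j_n}),\qquad z_{n+1}:=0.
$$
Since $j_r\in\{i_1,\dots,i_{r-1},n+1\}$, it is unitriangular up to a permutation. So it belongs to $GL_n(\Z)$.

\begin{lemma}\label{tau0}
There is a removal $\tau_0\in{\mathcal T}$ with $\gamma_{\tau_0}=1$ and $\epsilon_{\tau_0}=1$. For any other $\tau\in{\mathcal T}$, each coordinate of $\gamma_\tau z$ is either some $z_i$ or a difference $z_i-z_j$ with $1\leq i,j\leq n$, and at least one coordinate is a difference.
\end{lemma}

{\bf Proof}. If all $j_r$ equal $n+1$, then each step deletes the largest available index. Hence $i_r=r$, and this removal is $\tau_0$. Any other one has some $j_r\leq n$. This proves the lemma.

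\vskip 3mm
Put $G:=GL_n(\cO)$, and let $\mu^n\subset G$ be the diagonal subgroup. We will work with two elements of $\Q[G]$:
$$
C:=\sum_{\tau\in{\mathcal T}}\epsilon_\tau\gamma_\tau,\qquad
\Pi:=\frac1{w^n}\sum_{\zeta\in\mu^n}\zeta.
$$
We also write $C^*:=\sum\epsilon_\tau\gamma_\tau^{-1}$.

\subsection{Elliptic units and the Weber function}

The element $\theta(a)$ is the class of the value at $a$ of the Siegel function. We use the following classical facts (\cite{Ra}, \cite{KL}). For $a\in E[\cN]$ one has $\theta(a)\in(K_\cN^*)_\Q$, and $\theta(\zeta a)=\theta(a)$ for $\zeta\in\mu$. The span of these elements contains $\cO_{K_\cN}^*\otimes\Q$. Put
$$
c_E:=\frac{w}{12}\,\langle\Delta\rangle,\qquad \Delta=g_2^3-27g_3^2.
$$

\begin{lemma}\label{diff}
Let $a,b$ be non-zero torsion points with $a\notin\mu b$. Then
$$
\langle W(a)-W(b)\rangle=c_E+\sum_{\zeta\in\mu}\theta(a-\zeta b)-w\,\theta(a)-w\,\theta(b).
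$$
\end{lemma}

{\bf Proof}. The Siegel function is $\Delta^{1/12}\sigma(z)$ times the exponential of an $\R$-quadratic form. These exponentials cancel in the identity
$$
\wp(a)-\wp(b)=-\frac{\sigma(a+b)\,\sigma(a-b)}{\sigma(a)^2\,\sigma(b)^2}.
$$
Therefore
$$
\langle x(a)-x(b)\rangle=\tfrac16\langle\Delta\rangle+\theta(a+b)+\theta(a-b)-2\theta(a)-2\theta(b).
$$
Now use $W(a)-W(b)=\prod_{\zeta\in\mu/\pm1}\bigl(x(a)-x(\zeta b)\bigr)$. This proves the lemma.

\vskip 3mm
Let $U\subset(K_\cN^*)_\Q$ be the span of $c_E$ and the $\theta(a)$, $a\in E[\cN]$. By the coproduct formula, the iterated integrals with arguments in $S_\cN$ generate a Hopf subalgebra. Its weight one part lies in $U$ by Lemma \ref{diff}. Hence
\begin{equation}\label{incl}
\cW_n(\cN)\subset\cA_n(K_\cN,U),\qquad \cA_n(\cO_{K_\cN})\subset\cA_n(K_\cN,U).
\end{equation}
We have $\dim U\leq N$. By Borel's theorem, $\dim K_{2m-1}(K_\cN)_\Q=[K_\cN:K]\leq N$ for $m\geq 2$. So (\ref{gen}) gives
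\begin{equation}\label{dim}
\dim\cA_n(K_\cN,U)=(\dim U)^n+O(N^{n-1}).
\end{equation}
By freeness, the symbol maps this space onto $U^{\otimes n}$, with a kernel of dimension $O(N^{n-1})$.

For a prime $\cP$ of large norm we have $[K_\cP:K]=(N-1)/w$. The same count, with Dirichlet's unit theorem, then gives
\begin{equation}\label{dimP}
\dim\cA_n(\cO_{K_\cP})=(N/w)^n+O(N^{n-1}).
\end{equation}

\subsection{Averaging over translations}

Fix a point $b\in E[\cN]-0$. Let $\overline U$ be the quotient of $U$ by the span of $c_E$ and $\theta(b)$. Let $X:=E[\cN]^n$. The group $G$ acts on $\Q[X]$ by $g[a]=[ga]$, and we declare the basis $\{[a]\}$ orthonormal. The map
$$
\Theta:\Q[X]\lra\overline U^{\,\otimes n},\qquad [a]\longmapsto\theta(a_1)\otimes\dots\otimes\theta(a_n)
$$
is surjective, and $\Theta\Pi=\Theta$.

\begin{proposition}\label{avg}
For large $N$ there is a linear operator $R$ on $\Q[X]$ such that

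a) $\sum_{a\in X}|R[a]|^2=O(N^{n-1})$;

b) the image of $\Theta\circ(C+R)$ lies in the image of $\Sb\cW_n(\cN)$ in $\overline U^{\,\otimes n}$.
\end{proposition}

{\bf Proof}. Let $a\in X$, and put $a_{n+1}:=0$. If two of the points $a_1,\dots,a_{n+1}$ coincide, set $R[a]:=-C[a]$. There are $O(N^{n-1})$ such $a$, and each contributes $O(1)$ to the sum in a).

Suppose now that these points are distinct. For $t\in E[\cN]$, put $b_0:=b$ and $b_i:=a_i+t$ for $1\leq i\leq n+1$. Call $t$ {\it good} if the points $b_0,\dots,b_{n+1}$ are non-zero and lie in distinct $\mu$-orbits. A bad $t$ satisfies one of the equations
$$
t=-a_i,\qquad t=\zeta b-a_i,\qquad (1-\zeta)t=\zeta a_j-a_i\quad(\zeta\neq1).
$$
The isogeny $1-\zeta$ has degree at most $4$. So the number $N_a$ of good $t$ is $N-O(1)$.

For a good $t$ consider the element
$$
I_{a,t}:=I\bigl(W(b_0);W(b_1),\dots,W(b_n);W(b_{n+1})\bigr)\in\cW_n(\cN).
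$$
Let $i\geq 1$ and $j\neq i$. By Lemma \ref{diff}, the class of $\langle W(b_i)-W(b_j)\rangle$ in $\overline U$ is obtained by applying $\theta$ to
\begin{align*}
&[a_i-a_j]+\sum_{\zeta\neq1}[(1-\zeta)t+a_i-\zeta a_j]-w[t+a_i]-w[t+a_j] &&\mbox{if } j\geq1,\\
&\sum_{\zeta}[t+a_i-\zeta b]-w[t+a_i] &&\mbox{if } j=0.
\end{align*}
Substitute these expressions in (\ref{unf}) and expand. The terms which use $[a_i-a_j]$ in every factor add up to $C[a]$. So the image of $\Sb I_{a,t}$ in $\overline U^{\,\otimes n}$ is
$$
\Theta\Bigl(C[a]+\sum_\alpha c_\alpha[y_\alpha(a,t)]\Bigr).
$$
Here the index set and the integers $c_\alpha$ depend only on $n$ and $K$. Each point $y_\alpha(a,t)\in X$ has a coordinate equal to $t$ or $(1-\zeta)t$, with $\zeta\neq1$, plus a term independent of $t$. Hence the map $t\mapsto y_\alpha(a,t)$ is at most $4$-to-$1$, and
$$
\Bigl|\frac1{N_a}\sum_{t\ \rm good}[y_\alpha(a,t)]\Bigr|^2\leq\frac4{N_a}.
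$$
Define $R[a]$ as the average of $\sum_\alpha c_\alpha[y_\alpha(a,t)]$ over the good $t$. Then $|R[a]|^2=O(1/N)$, which gives a). The element $\Theta(C+R)[a]$ is the image of the symbol of the average of the $I_{a,t}$, which gives b). This proves the proposition.

\section{A vanishing theorem in $\ell^2(GL_n(\cO))$}

In this section $K=\Q(i)$ or $\Q(\rho)$. The group $G$ acts on $\ell^2(G)$ by left translations.

\begin{theorem}\label{van}
If $F\in\ell^2(G)$ satisfies $\Pi F=F$ and $C^*F=0$, then $F=0$.
\end{theorem}

\subsection{Twisting by polynomials}

A closed subspace $Z\subset\ell^2(G)^M$ which is stable under right translations has a von Neumann dimension $\dim_GZ$. It vanishes only for $Z=0$. If $Z$ has a bounded injective equivariant map to $\ell^2(G)^{M'}$, then $\dim_GZ\leq M'$. See \cite{L2}, Chapter 1.

We quote the following result, which answers a question of L\"uck.

\begin{theorem}[\cite{BJ}, Theorem 1.1]\label{twist}
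Let $G$ be a sofic group, $V$ a finite dimensional complex representation of $G$, and $P$ a matrix over $\C[G]$. Let $P$ act on powers of $\ell^2(G)$, and on powers of $V\otimes\ell^2(G)$ through the diagonal action. Then the von Neumann dimension of the second kernel is $\dim V$ times that of the first.
\end{theorem}

Our group $G$ is residually finite, hence sofic. Let $V_k$ be the space of polynomials of degree at most $k$ on $\C^n$. An element of $V_k\otimes\ell^2(G)$ is a polynomial map $F:\C^n\to\ell^2(G)$, and $(gF)(z)=g\cdot F(g^{-1}z)$. Put
$$
Z_k:=\{F\in V_k\otimes\ell^2(G)\ :\ \Pi F=F,\ C^*F=0\}.
$$
We must show that $Z_0=0$. Theorem \ref{twist}, applied to the column with entries $1-\Pi$ and $C^*$, gives
\begin{equation}\label{Zk}
\dim_GZ_k=\binom{k+n}{n}\dim_GZ_0.
\end{equation}

For $F\in Z_k$ one has $\sum_\tau\epsilon_\tau\gamma_\tau^{-1}\cdot F(\gamma_\tau z)=0$. Left translations preserve the norm $|\cdot|$ of $\ell^2(G)$. So, by Lemma \ref{tau0},
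\begin{equation}\label{ineq}
|F(\zeta z)|=|F(z)|\quad(\zeta\in\mu^n),\qquad\quad
|F(z)|\leq\sum_{\tau\in{\mathcal T}-\tau_0}|F(\gamma_\tau z)|.
\end{equation}

\subsection{A square and a disc}

We choose a compact convex set $\Omega\subset\C$ and an arc $\Lambda$ of its boundary.

\begin{itemize}
\item For $K=\Q(i)$, the set $\Omega$ is the square with vertices $\pm1\pm i$. The arc $\Lambda$ goes from $1$ through $1+i$ to $i$.
\item For $K=\Q(\rho)$, the set $\Omega$ is the closed unit disc. The arc $\Lambda$ is the short arc from $1$ to $\rho$.
\end{itemize}

In both cases $\mu\Omega=\Omega$ and $\mu\Lambda=\partial\Omega$. The next lemma is the only place where the proof of Theorem \ref{A} needs the extra roots of unity.

\begin{lemma}\label{geom}
If $u,u'\in\Lambda$ and $u,u'\notin\mu$, then $u-u'$ is an interior point of $\Omega$.
\end{lemma}

{\bf Proof}. For the square, the real and imaginary parts of $u$ and $u'$ lie in $(0,1]$. For the disc, the angle between $u$ and $u'$ is less than $\pi/3$, so $|u-u'|<1$. This proves the lemma.

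\begin{lemma}\label{one}
For each $\delta>0$ there is $r>0$ with the following property. Let $L$ be a compact subset of the interior of $\Omega$, let $\eta>0$, and let $k$ be large in terms of $\delta,L,\eta$. Let $p$ be a polynomial in one variable of degree at most $k$, with values in a Hilbert space, which vanishes to order at least $\delta k$ at each point of $\mu\cup\{0\}$. Then
$$
|p(u)|\leq\eta\max_\Omega|p|\qquad\mbox{if } u\in L\ \mbox{ or }\ {\rm dist}(u,\mu)\leq r.
$$
\end{lemma}

{\bf Proof}. Pairing with unit vectors reduces us to a scalar polynomial with $|p|\leq1$ on $\Omega$. Let $\varphi$ map the interior of $\Omega$ conformally onto the unit disc, with $\varphi(0)=0$. The Schwarz lemma gives $|p(u)|\leq|\varphi(u)|^{\delta k}$. The right side tends to zero uniformly on $L$.

Let $g_\Omega$ be the Green function of $\C-\Omega$ with pole at infinity, extended by zero to $\Omega$. It is continuous, since $\Omega$ is a convex body. The Bernstein--Walsh inequality (\cite{Rn}, Section 5.5) says that $|p|\leq e^{kg_\Omega}$ on $\C$. As $\mu\subset\Omega$, there is $r_0>0$ such that $g_\Omega\leq\delta/2$ on the discs $|u-\zeta|\leq r_0$, $\zeta\in\mu$. On such a disc the Schwarz lemma gives
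$$
|p(u)|\leq e^{\delta k/2}\bigl(|u-\zeta|/r_0\bigr)^{\delta k}.
$$
For $|u-\zeta|\leq r:=r_0/e$ this is at most $e^{-\delta k/2}$. This proves the lemma.

\subsection{Proof of Theorem \ref{van}}

Fix $\delta>0$, and take $r$ from Lemma \ref{one}. Let $L$ be the set of differences $u-u'$, where $u,u'\in\Lambda$ are at distance at least $r$ from $\mu$. By Lemma \ref{geom}, it is a compact subset of the interior of $\Omega$. Put $\eta:=1/(2|{\mathcal T}|)$. Let $k$ be large, and put $m:=\lceil\delta k\rceil$.

{\it We claim that an element $F\in Z_k$ is zero if it vanishes to order $m$ along all the hyperplanes $z_i=c$, where $1\leq i\leq n$ and $c\in\mu\cup\{0\}$.}

Suppose not, and let $\|F\|>0$ be the maximum of $|F|$ on $\Omega^n$. Apply Lemma \ref{one} in one variable, keeping the others fixed in $\Omega$. We find that
\begin{equation}\label{small}
|F(y)|\leq\eta\|F\|
\end{equation}
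for every $y\in\Omega^n$ having a coordinate which lies in $L$ or within distance $r$ of $\mu$.

By the maximum principle in each variable, $\|F\|$ is attained on $(\partial\Omega)^n$. By the first part of (\ref{ineq}), it is attained at some $z\in\Lambda^n$. By (\ref{small}), no $z_i$ is within distance $r$ of $\mu$. So all the differences $z_i-z_j$ lie in $L$. Lemma \ref{tau0} now shows that, for $\tau\neq\tau_0$, the point $\gamma_\tau z$ lies in $\Omega^n$ and has a coordinate in $L$. Combining (\ref{ineq}) and (\ref{small}), we get
$$
\|F\|=|F(z)|\leq|{\mathcal T}|\,\eta\,\|F\|=\tfrac12\|F\|.
$$
This contradiction proves the claim.

Send $F\in Z_k$ to the list of coefficients of the restrictions of $\partial^jF/\partial z_i^j$, $0\leq j<m$, to the hyperplanes $z_i=c$ of the claim. This map is bounded and commutes with right translations. By the claim it is injective. Therefore
$$
\dim_GZ_k\leq n(w+1)\,m\binom{k+n-1}{n-1}.
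$$
Together with (\ref{Zk}), this gives
$$
\dim_GZ_0\leq n^2(w+1)\,\frac{m}{k+n}.
$$
Letting $k\to\infty$, we get $\dim_GZ_0\leq n^2(w+1)\delta$. Since $\delta$ was arbitrary, $Z_0=0$. This proves the theorem.

\subsection{Passing to finite levels}

We use the convergence of spectral measures, as in \cite{L1}. Only the elementary half of that approximation argument is needed.

\begin{proposition}\label{fin}
For each $\cN$ let $R$ be an operator on $\Q[X]$, and suppose that $\sum_a|R[a]|^2=o(N^n)$. Then the image of $\Pi(C+R)$ has codimension $o(N^n)$ in $\Pi\,\Q[X]$.
\end{proposition}

{\bf Proof}. Put $Q:=\Pi CC^*\Pi+1-\Pi$. In any unitary representation of $G$,
$$
(QF,F)=|C^*\Pi F|^2+|(1-\Pi)F|^2.
$$
So $Q$ is non-negative, and it is injective on $\ell^2(G)$ by Theorem \ref{van}. Hence its spectral measure for the von Neumann trace has no atom at $0$.

Let $g\in G$, $g\neq1$, and let $\alpha$ be a non-zero entry of $g-1$. The row containing $\alpha$ defines a homomorphism $X\to E[\cN]$ whose image has at least $N/|\alpha|^2$ elements. So $g$ fixes at most $|\alpha|^2N^{n-1}$ points of $X$. It follows that the traces of the powers of $Q$ on $\C[X]$, divided by $N^n$, tend to their von Neumann traces. All the spectra lie in one bounded interval, so the normalized spectral measures converge weakly. Consequently, for each $\varepsilon>0$ there is $\lambda>0$ such that, for large $N$, at most $\varepsilon N^n$ eigenvalues of $Q$ on $\C[X]$ lie in $[0,\lambda]$.

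Let $Y\subset\Pi\,\C[X]$ be the orthogonal complement of the image of $\Pi(C+R)$. Let $Y'\subset Y$ consist of the vectors orthogonal to the eigenvectors of $Q$ with eigenvalue at most $\lambda$. For $F\in Y'$ we have $\Pi F=F$ and $C^*F=-R^*F$. Hence
$$
\lambda|F|^2\leq(QF,F)=|R^*F|^2.
$$
Summing over an orthonormal basis of $Y'$, we get $\lambda\dim Y'\leq{\rm Tr}\,RR^*=o(N^n)$. Thus $\dim Y\leq\varepsilon N^n+o(N^n)$ for every $\varepsilon$. This proves the proposition.

\section{The span of the iterated integrals}

\subsection{Proof of Theorem \ref{A}}

Take the operator $R$ of Proposition \ref{avg}. The map $\Theta=\Theta\Pi$ sends $\Pi\,\Q[X]$ onto $\overline U^{\,\otimes n}$. So, by Proposition \ref{fin}, the image of $\Theta\circ(C+R)$ has codimension $o(N^n)$. Proposition \ref{avg} b) now gives
$$
\dim\cW_n(\cN)\geq(\dim\overline U)^n-o(N^n)=(\dim U)^n-o(N^n).
$$
By (\ref{incl}) and (\ref{dim}), the subspace $\cW_n(\cN)$ has codimension $o(N^n)$ in $\cA_n(K_\cN,U)$. Intersecting with $\cA_n(\cO_{K_\cN})$ gives the first assertion. The second follows from (\ref{dimP}). This proves the theorem.

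\vskip 3mm
{\bf Remark}. Dually, let ${\rm L}_\bullet$ be the free graded Lie algebra corresponding to $\cA_\bullet(K_\cN,U)$. An element of weight $n$ which acts trivially on the fundamental groupoid of ${\mathbb A}^1-S_\cN$ annihilates $\cW_n(\cN)$. So the kernel of the Galois action has dimension $o(N^n)$ in weight $n$.

\subsection{The obstruction in weight two}

Here $K$ is again any imaginary quadratic field of class number one.

\begin{lemma}\label{wt2}
The image of $\Sb\cW_2(\cN)$ in $\Lambda^2(U/\Q c_E)$ lies in the span of the expressions (\ref{three}), where $a_i\in E[\cN]$ and $a_1+a_2+a_3=0$.
\end{lemma}

{\bf Proof}. Put
$$
\omega(s_1,s_2,s_3):=\sum_{\rm cyc}\langle s_1-s_2\rangle\wedge\langle s_2-s_3\rangle.
$$
By (\ref{rec}), the image of $\Sb I(s_0;s_1,s_2;s_3)$ in the exterior square is $\omega(s_0,s_1,s_2)-\omega(s_1,s_2,s_3)$. The expression $\omega$ vanishes if two arguments coincide. So it suffices to treat $\omega(s_1,s_2,s_3)$ for distinct $s_i=W(b_i)$.

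Write $\ell_{ij}:=\langle s_i-s_j\rangle$, and consider the divisors $Y_i:=\sum_{\zeta\in\mu}(\zeta b_i)-w(0)$. Sums over a divisor are taken with multiplicities. Let $i\neq j$. By Lemma \ref{diff}, modulo $c_E$ the sum $\sum_{p\in Y_i}\theta(p-q)$ equals $\ell_{ij}+w\theta(b_i)$ for $q\in\mu b_j$. For $q=0$ it equals $w\theta(b_i)$. Hence
$$
\sum_{p_i\in Y_i}\theta(p_1-p_2)\wedge\theta(p_2-p_3)
=w\,\ell_{12}\wedge\ell_{23}+w^2\bigl(\theta(b_1)\wedge\ell_{23}-\theta(b_3)\wedge\ell_{12}\bigr).
$$
Take the cyclic sum. The right side becomes $w\,\omega(s_1,s_2,s_3)$, and the left side becomes a combination of expressions (\ref{three}). This proves the lemma.

\vskip 3mm
{\bf Proof of Proposition \ref{B}}. The count is the one made for roots of unity in \cite{G1}. Now $w=2$, so $\dim U\leq N/2+O(1)$. Up to sign, the expression (\ref{three}) is unchanged by permutations and by negation of the triple. So these expressions span a space of dimension at most $N^2/12+O(N)$. Adding $\dim S^2U$, we obtain from Lemma \ref{wt2} that
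$$
\dim\Sb\cW_2(\cP)\leq\frac{N^2}{12}+\frac{N^2}{8}+O(N)=\frac56\Bigl(\frac N2\Bigr)^2+O(N).
$$
By (\ref{rec}), $\Sb\cW_n(\cP)\subset\Sb\cW_2(\cP)\otimes U^{\otimes(n-2)}$. The kernel of the symbol has dimension $O(N^{n-1})$. Therefore
$$
\dim\cW_n(\cP)\leq\tfrac56(N/2)^n+O(N^{n-1}).
$$
Comparison with (\ref{dimP}) proves the proposition.

\vskip 3mm
{\bf Remark}. Let $K=\Q(i)$ or $\Q(\rho)$, and let $\cP$ be prime to $6$. The $\theta(a)$ are $\cP$-units, so $c_E$ is independent of them. By Lemma \ref{wt2} and Theorem 1.2 of \cite{G3}, the quotient $\cA_2(\cO_{K_\cP})/\cW_2^{\rm un}(\cP)$ maps onto $H^2_{\rm cusp}(\Gamma_1(\cP),\Q)$.

\section{The boundary of a Bianchi polyhedron}

In this section $K=\Q(i)$ or $\Q(\rho)$.

\subsection{The regulator of a double elliptic unit}

We recall the construction from Sections 2.2 and 2.4 of \cite{G3}. There is a Galois equivariant homomorphism $h:\Lambda^3\overline K(E)^*\to B_2(\overline K)_\Q$, insensitive to constant factors, such that
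\begin{equation}\label{chow}
D\bigl(h(f_1,f_2,f_3)\bigr)=\frac1\pi\int_{E(\C)}\log|f_1|\,d\log|f_2|\wedge d\log|f_3|.
\end{equation}
This is the real form of Theorem 2.4 d) there, since $d\arg f_2\wedge d\arg f_3=d\log|f_2|\wedge d\log|f_3|$ on a curve. A different sign convention in (\ref{chow}) would only reverse the orientation in Theorem \ref{C}.

Let $b_1,b_2,b_3$ be killed by an integer $M$, and let $f_{b,y}$ be a function with divisor $M(b)-M(y)$. By definition,
\begin{equation}\label{def}
\theta(b_2-b_1,b_3-b_2,b_1-b_3)=-\frac1{M^5}\sum_{y\in E[M]}h(f_{b_1,y},f_{b_2,y},f_{b_3,y}).
\end{equation}

The characters of $\C/\cO$ are the functions $\psi(mz)$, $m\in\cO$. Consider the Green function
$$
g(z)=-\frac A{2\pi}\sum_{m\in\cO-0}\frac{\psi(mz)}{|m|^2}.
$$
Its Laplacian is $2\pi(\delta_0-1/A)$, and $g(z)-\log|z|$ is smooth near $0$. Put $g_b(z):=g(z-b)$ and
$$
J(b_1,b_2,b_3):=-\frac1\pi\int_{E(\C)}g_{b_1}\,dg_{b_2}\wedge dg_{b_3}.
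$$

\begin{lemma}\label{J}
a) The function $J$ is alternating and integrable on $E(\C)^3$. It is continuous at every triple whose points are not all equal.

b) The value of $D$ on the element (\ref{def}) is $J(b_1,b_2,b_3)$.

c) The Fourier coefficient of $J$ at $\psi(m_1b_1+m_2b_2+m_3b_3)$ equals
$$
-\frac{A^2}{2\pi^2}\,\frac{\im(m_2\overline m_3)}{|m_1m_2m_3|^2}
$$
if the $m_i$ are non-zero and have zero sum. Otherwise it vanishes.
\end{lemma}

{\bf Proof}. a) For $b_2=b_3$ the integrand is zero. For $b_2\neq b_3$, the form $dg_{b_2}\wedge dg_{b_3}$ varies continuously in $L^{3/2}$, and $g_{b_1}$ varies continuously in $L^3$. So $J$ is continuous where $b_2\neq b_3$. For distinct points, Stokes' formula applied to $g_{b_1}g_{b_2}\,dg_{b_3}$ shows that $J$ is alternating; the integrals over small circles around the $b_i$ tend to zero. By continuity, $J$ vanishes whenever two points coincide. Hence it is alternating everywhere, and the assertion on continuity follows by permuting the points. Integrability follows from Fubini's theorem, as $g$ and $dg$ are integrable.

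b) Up to a constant, $\log|f_{b,y}|=M(g_b-g_y)$. So (\ref{chow}) and a) give
\begin{multline*}
-M^{-3}D\bigl(h(f_{b_1,y},f_{b_2,y},f_{b_3,y})\bigr)=\\
J(b_1,b_2,b_3)-J(y,b_2,b_3)-J(b_1,y,b_3)-J(b_1,b_2,y).
\end{multline*}
The automorphism $z\mapsto b_1+b_2-z$ shows that $J(b_1,b_2,y)=-J(b_1,b_2,b_1+b_2-y)$. Thus the last term sums to zero over $y\in E[M]$, and so do the two preceding terms.

c) By Fubini's theorem we may first integrate in the $b_i$. This replaces $g$ and $dg$ by their Fourier coefficients. Writing $z=z'+iz''$, we have
$$
d\psi(m_2z)\wedge d\psi(m_3z)=-\frac{4\pi^2}{A^2}\,\im(m_2\overline m_3)\,\psi\bigl((m_2+m_3)z\bigr)\,dz'\wedge dz''.
$$
Integration in $z$ gives the stated value. This proves the lemma.

\subsection{Fourier coefficients as areas: proof of Theorem \ref{C}}

Let $f$ range over the compact torus ${\rm Hom}_\cO(\cO^2,\C/\cO)$. Its characters are $f\mapsto\psi(f(\xi))$, $\xi\in\cO^2$. For a face $T=(v_1,v_2,v_3)$ put
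$$
J_T(f):=J\bigl(-f(v_1),\,0,\,f(v_2)\bigr).
$$
By Lemma \ref{J} and translation invariance, $J_T$ is integrable and is continuous away from $f=0$. For torsion $f$ it equals $D\bigl(\theta(f(v_1),f(v_2),f(v_3))\bigr)$. The function $\kappa$ is continuous. So it suffices to show that $\sum_TJ_T(f)$ and $\sum_v\kappa(f(v))$ have the same Fourier coefficients.

Both coefficients vanish at $\xi=0$. Let $\xi\neq0$. Write $\xi=mu$ with $m\in\cO$ and $u$ primitive, and choose $u'\in\cO^2$ with $\det(u,u')=1$. For a vertex $v=pu+qu'$ put $z(v):=p/q$. These are the positions of the vertices after an element of $SL_2(\cO)$ has moved the cusp $u$ to infinity.

\begin{lemma}\label{area}
The Fourier coefficient of $J_T$ at $\xi$ vanishes if $u$ is a vertex of $T$. Otherwise it equals $A^2\pi^{-2}|m|^{-4}$ times the signed Euclidean area of the triangle $z(v_1),z(v_2),z(v_3)$.
\end{lemma}

{\bf Proof}. Write $v_i=p_iu+q_iu'$ and $z_i:=z(v_i)$. Let $\varepsilon:=\det(v_1,v_2)=\det(v_2,v_3)\in\mu$. The triple in Lemma \ref{J} c) which corresponds to $\xi$ is determined by $\xi=-m_1v_1+m_3v_2$. Since $\det(\xi,v_i)=mq_i$, we have
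$$
m\,(q_1,q_2,q_3)=-\varepsilon\,(m_3,m_1,m_2).
$$
So the coefficient vanishes if some $q_i=0$, that is, if $u$ is a vertex of $T$. Otherwise it equals
$$
\frac{A^2}{\pi^2|m|^4}\cdot\frac{\im(q_1\overline q_3)}{2\,|q_1q_2q_3|^2}.
$$
Now $z_1-z_2=\varepsilon/(q_1q_2)$ and $z_2-z_3=\varepsilon/(q_2q_3)$. Hence the second factor is $\frac12\im\bigl(\overline{(z_2-z_1)}\,(z_3-z_2)\bigr)$, which is the signed area. This proves the lemma.

\vskip 3mm
The signed area of a triangle is the sum of $\frac12\im(\overline z_iz_j)$ over its oriented edges $(z_i,z_j)$. If $u$ is not a vertex of $B$, all faces contribute. The edges then cancel in pairs, and the total area is zero.

If $u$ is a vertex of $B$, only the faces not containing $u$ contribute. Their union is bounded by the polygon formed by the neighbours of $u$. A Bianchi polyhedron with a vertex at infinity lies over a square, respectively an equilateral triangle, of side $1$ (\cite{G3}, Section 4.2). So the total area is $\pm A_0$. The sign is the same for all vertices, because $SL_2(\cO)$ preserves the orientation of hyperbolic space. Orient $\partial B$ so that it is positive.

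We conclude that the Fourier series of $\sum_TJ_T(f)$ is
$$
\frac{A_0A^2}{\pi^2}\sum_{v}\ \sum_{m\in\cO-0}\frac{\psi(mf(v))}{|m|^4}=\sum_v\kappa(f(v)).
$$
This proves the theorem.

\subsection{Applications}

{\bf Proof of Theorem \ref{Dthm}}. Put $\F:=\cO/\cP$. An element $\sigma\in{\rm Gal}(\overline K/K)$ acts on $E[\cP]$ by a scalar $r\in\F^*$, and this identifies ${\rm Gal}(K_\cP/K)$ with $\F^*/\mu$. By the theorems of Borel and Suslin (\cite{Bo}, \cite{S}), the map
$$
{\rm reg}:K_3(K_\cP)\otimes\R\lra\{\mbox{real functions on }\F^*/\mu\},\qquad
\beta\longmapsto\bigl(\sigma\mapsto D(\sigma\beta)\bigr)
$$
is an isomorphism. Since $\sigma\theta_f(\partial B)=\theta_{rf}(\partial B)$, Theorem \ref{C} gives
\begin{equation}\label{reg}
{\rm reg}\,\theta_f(\partial B)\,(r)=\sum_v\kappa\bigl(rf(v)\bigr).
\end{equation}
By orthogonality of characters,
\begin{equation}\label{dist}
\sum_{a\in E[\cP]}\kappa(a)=\kappa(0)/N.
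\end{equation}
The determinant of two distinct vertices of $B$ is a unit, except that for opposite vertices of the octahedron it is a unit times $1+i$. So the vertices are distinct in ${\mathbb P}^1(\F)$ unless $N=2$.

Suppose $N\geq\nu$. Fix a vertex $v_0$. For $a\in E[\cP]$, let $\beta_a$ be the sum of the elements $\theta_f(\partial B)$ over all $f\neq0$ with $f(v_0)=a$. For any other vertex $v$, the value $f(v)$ is a coordinate on the line $f(v_0)=a$. So (\ref{reg}) and (\ref{dist}) give
\begin{align*}
{\rm reg}\,\beta_a\,(r)&=N\kappa(ra)+\frac{\nu-1}N\,\kappa(0)\qquad(a\neq0),\\
{\rm reg}\,\beta_0\,(r)&=\frac{(N-1)(N-\nu+1)}N\,\kappa(0).
\end{align*}
The last constant is positive. Hence the span of the regulators contains the constants and all translates of the function $r\mapsto\kappa(ra)$, where $a\neq0$. For a non-trivial character $\chi$ of $\F^*/\mu$,
$$
\sum_{r\in\F^*}\chi(r)\kappa(ra)=\frac{A_0A^2}{\pi^2}
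\Bigl(\sum_{r\in\F^*}\chi(r)\psi(ra)\Bigr)\sum_{m\notin\cP}\frac{\overline\chi(m)}{|m|^4}.
$$
The Gauss sum is non-zero. The last sum is $wL(2,\overline\chi)$, which is non-zero by the Euler product. So the regulators span all functions on $\F^*/\mu$.

Suppose $N<\nu$. Then $N=2$ or $5$ in the Gaussian case, and $N=3$ in the Eisenstein case. The group $\mu$ acts transitively on $E[\cP]-0$. So (\ref{dist}) gives $\kappa(a)=-\kappa(0)/N$ for $a\neq0$. The vertices cover ${\mathbb P}^1(\F)$ exactly once, or exactly twice if $N=2$. A non-zero $f$ vanishes at just one of its $N+1$ points. Thus (\ref{reg}) is a multiple of $\kappa(0)-N\cdot\kappa(0)/N=0$. This proves the theorem.

\vskip 3mm
{\bf Proof of Corollary \ref{Ecor}}. The map in Problem 5.14 of \cite{G3} takes values in the quotient of $K_3(K_\cP)_\Q$ by the span of the $\theta_f(\partial B)$. For $N\geq\nu$ this quotient is zero. For $N<\nu$ we have $K_\cP=K$, whose unit group is finite. Then $H^2_{\rm cusp}(\Gamma_1(\cP),\Q)=0$ by Theorem 1.2 of \cite{G3}, and $H^1_{\rm cusp}$ vanishes by Poincar\'e duality. This gives a).

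Corollary 1.3 of \cite{G3} identifies $H^2_{\rm cusp}(\Gamma_1(\cP),\Q)$ with the quotient of ${\mathcal L}_2(\cO_{K_\cP})$ by ${\mathcal C}_2(\cP)+K_3(K_\cP)_\Q$. For $N\geq\nu$ the second summand lies in the first, by Theorem \ref{Dthm}. This gives b).

\vskip 3mm
{\bf Example}. The smallest counterexample to the conjecture can be checked without Fourier series. Let $K=\Q(\rho)$ and $\cP=(2)$, and let $b_1,b_2,b_3$ be the points of order two. The functions $f_i=x-x(b_i)$ have divisors $2(b_i)-2(0)$. They are pulled back from ${\mathbb P}^1$ by a map of degree $2$, and the $x(b_i)$ are the cube roots of unity. So (\ref{chow}) equals $\pm2D(\rho)$.

Translations permute $E[2]$ evenly, so the same integral also equals $-8\cdot4\,J(b_1,b_2,b_3)$. Therefore $J=\pm D(\rho)/16$ on any three distinct points of $E[2]$. Choose $f\neq0$ vanishing at a vertex of $B$. The three faces through that vertex contribute zero, and the fourth gives
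$$
D\bigl(\theta_f(\partial B)\bigr)=\pm\frac1{16}\,D(\rho)\neq0.
$$
This agrees with Theorem \ref{C}, whose right side is $\kappa(0)/4=9\sqrt3\,\zeta_K(2)/(32\pi^2)=0.0634\ldots$

\begin{thebibliography}{KRS}

\bibitem[Bo]{Bo} Borel A.: {\it Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers}. Ann. Scuola Norm. Sup. Pisa 4 (1977), 613--636.

\bibitem[BJ]{BJ} Boschheidgen J., Jaikin-Zapirain A.: {\it Twisted $L^2$-Betti numbers for sofic groups}. arXiv:2201.03268.

\bibitem[Br]{Br} Brown F.: {\it Mixed Tate motives over $\Z$}. Ann. of Math. 175 (2012), 949--976.

\bibitem[D]{D} Deligne P.: {\it Le groupe fondamental unipotent motivique de ${\mathbb G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}. Publ. Math. IH\'ES 112 (2010), 101--141.

\bibitem[DG]{DG} Deligne P., Goncharov A.B.: {\it Groupes fondamentaux motiviques de Tate mixte}. Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

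\bibitem[G1]{G1} Goncharov A.B.: {\it The double logarithm and Manin's complex for modular curves}. Math. Res. Lett. 4 (1997), 617--636.

\bibitem[G2]{G2} Goncharov A.B.: {\it Galois symmetries of fundamental groupoids and noncommutative geometry}. Duke Math. J. 128 (2005), 209--284.

\bibitem[G3]{G3} Goncharov A.B.: {\it Euler complexes and geometry of modular varieties}. arXiv:math/0510310.

\bibitem[H]{H} Hirose M.: {\it Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}. arXiv:2408.15975.

\bibitem[KL]{KL} Kubert D., Lang S.: {\it Modular units}. Springer, 1981.

\bibitem[KRS]{KRS} Kupers A., Rudenko D., Sierra I.: {\it Mixed Tate motives over number fields}. arXiv:2608.26392.

\bibitem[Le]{Le} Levin A.: {\it Kronecker double series and the dilogarithm}. In: Number theory and algebraic geometry, London Math. Soc. Lecture Note Ser. 303, 2003.

\bibitem[L1]{L1} L\"uck W.: {\it Approximating $L^2$-invariants by their finite-dimensional analogues}. Geom. Funct. Anal. 4 (1994), 455--481.

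\bibitem[L2]{L2} L\"uck W.: {\it $L^2$-invariants: theory and applications to geometry and $K$-theory}. Springer, 2002.

\bibitem[M]{M} Malkin N.: {\it Motivic fundamental groups of CM elliptic curves and geometry of Bianchi hyperbolic threefolds}. arXiv:2010.07238.

\bibitem[Ra]{Ra} Ramachandra K.: {\it Some applications of Kronecker's limit formulas}. Ann. of Math. 80 (1964), 104--148.

\bibitem[Rn]{Rn} Ransford T.: {\it Potential theory in the complex plane}. Cambridge University Press, 1995.

\bibitem[S]{S} Suslin A.A.: {\it $K_3$ of a field, and the Bloch group}. Proc. Steklov Inst. Math. 183 (1991), 217--239.

\end{thebibliography}

\end{document}
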